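\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\C{{\cal C}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\O{{\cal O}}
\def\R{{\bf R}}
\def\Rx{{\bf R}^{\times}}
\def\CC{{\bf C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Halmos{\quad\hfill$\Box$\medskip}

\title{Local Modular Action and the Unruh Effect:\\
Two Rigidity Theorems and Two Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuckert proved that the modular group of the Rindler wedge moves local
observables as the boosts do, provided that it keeps all of them local, that
it moves their localization regions continuously, and that wedge duality and
wedge additivity hold. We prove a version that needs neither continuity nor
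duality nor additivity. If one local observable stays compactly localized for
a set of modular times of positive capacity, then, outside a set of capacity
zero, its localization region is the boosted image of a fixed compact set. For
Poincar\'e covariant nets with duality, additivity and a compactness property,
local modular action alone implies the Bisognano-Wichmann property. An example
shows that this is false without compactness. Finally, phase space conditions
by themselves do not imply the Unruh effect: we construct a massive Poincar\'e
covariant net in 1+3 dimensions that has the split property and violates
wedge duality.
\end{abstract}

\section{Introduction}

A uniformly accelerated observer finds the vacuum in thermal equilibrium
\cite{Unr76}. In algebraic terms, the modular group of the algebra of the
Rindler wedge is the group of boosts that preserve the wedge. Bisognano and
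Wichmann proved this for finite-component Wightman fields, and they identified
the modular conjugation with a P$_1$CT-operator \cite{BW}. For general nets of
observables, Borchers showed that the modular objects have the right
commutation relations with the translations \cite{Bor92}. This gives no
control over the directions along the edge of the wedge, and in Yngvason's
examples the modular group does spread local observables along the whole edge
\cite{Yng94}.

It is natural to ask whether such unbounded spreading is the only way in which
the Unruh effect can fail. The two uniqueness theorems of Kuckert
\cite{Kuc01} point in this direction, as does the work of Trebels
\cite{Tre97}. The first theorem assumes that double cone algebras are mapped
\emph{onto} algebras of open sets. The second one assumes that local
observables are mapped to local observables, but it also requires wedge
duality, wedge additivity, and continuous dependence of all localization
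regions on the modular time. For single-component generalized free fields in
at least four dimensions, Gaier and Yngvason showed that local action of all
wedge modular groups is already sufficient \cite{GY00}.

We answer the question for general nets. Our first theorem concerns a single
observable and uses none of the three extra assumptions. It contains the
second uniqueness theorem, and it covers the modular conjugation as well. It
leaves open the possibility that a localization region jumps at a very thin
set of modular times. The second theorem excludes such jumps in Poincar\'e
covariant theories with a compactness property. A counterexample shows that
they do occur otherwise, even if Poincar\'e covariance, duality and additivity
all hold.

One would then like to drop the hypothesis of local action too. It has been
expected that the Bisognano-Wichmann property holds in every Poincar\'e
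covariant theory with the split property (see \cite[Sect.~10.3]{LMR16}, and
cf.\ \cite{Mor18}). Our second counterexample disproves this.

The results are stated in Sect.~\ref{results} and proved in
Sect.~\ref{proofs}. The Conclusion relates them to other work and says what
remains open.

\section{Preliminaries and Results}\label{results}

Let $\A$ be an isotonous and local net of unital C$^*$-algebras $\A(\O)$ on a
Hilbert space $\H$, indexed by the bounded open subsets of Minkowski space
$\R^{1+s}$, $s\geq2$. The elements of these algebras are the \emph{local
observables}. The algebra of an unbounded open set is generated by those of
its bounded open subsets. A \emph{wedge} is a Poincar\'e image $X$ of
$W_1=\{x:x_1>|x_0|\}$, and $X'$ is the opposite wedge. We write $\O_\eps$ for
the double cone $\{x:|x_0|+|\vec x|<\eps\}$. The following conditions are
labelled as in \cite{Kuc01}. Conditions (A)--(D) are always assumed, and (E)
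and (F) only where this is stated.
\begin{quote}
{\bf (A) Translation covariance.} The translations act covariantly on $\A$
through a continuous unitary representation $U(a)=e^{iP\cdot a}$.

{\bf (B) Spectrum condition.} The spectrum of $P$ lies in $\overline V_+$. We
put $H=P_0$.

{\bf (C) Vacuum.} Up to a phase, there is exactly one $U$-invariant unit
vector $\Omega$.

{\bf (D) Reeh-Schlieder property.} $\Omega$ is cyclic for $\A(\O)$ if
$\O\neq\emptyset$.

{\bf (E) Wedge duality.} $\A(X')'=\A(X)''$ for every wedge $X$.

{\bf (F) Wedge additivity.} $\A(X)''\subset(\bigcup_{x\in X}\A(x+\O_\eps))''$
for every wedge $X$ and every $\eps>0$.
\end{quote}
The net is \emph{Poincar\'e covariant} if $U$ extends to a continuous
representation of the proper orthochronous Poincar\'e group that fixes
$\Omega$ and acts covariantly on $\A$.

Let $\Delta$ and $J$ be the modular operator and conjugation of
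$\M=\A(W_1)''$ and $\Omega$. We combine them into one action of the group
$\Rx=\R\setminus\{0\}$. For $r=e^{2\pi t}$, put
$$\sigma_r(A)=\Delta^{it}A\Delta^{-it},\qquad
\sigma_{-r}(A)=J\sigma_r(A^*)J .$$
For $r\neq0$, let $\Lambda_r$ be the linear map that multiplies $x_0+x_1$ by
$1/r$ and $x_0-x_1$ by $r$, and that fixes the edge of $W_1$. So
$\Lambda_{e^{2\pi t}}$ is the boost with rapidity $-2\pi t$, and
$\Lambda_{-1}$ is the reflection in the edge. With $A(x)=U(x)AU(-x)$,
Borchers' relations \cite{Bor92} read
$$\sigma_r(A(x))=\sigma_r(A)(\Lambda_rx),\qquad r\in\Rx .$$

We test localization with small observables. For a bounded operator $A$ and a
wedge $X$, write $A\prec X$ if for every wedge $Y$ with
$\overline Y\subset X'$ there is an $\eps>0$ such that $A$ commutes with
$\A(y+\O_\eps)$ for all $y\in Y$. The \emph{localization region} of $A$ is
$$L(A)=\bigcap\{\overline X:\ A\prec X\}.$$
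We call $A$ \emph{compactly localized} if there is a double cone $\O$ such
that $A\prec X$ for all wedges $X\supset\O$. Local observables have this
property.

Clearly $A\in\A(X')'$ implies $A\prec X$. Under (F) the converse holds: $A$
then commutes with the algebras $\A(Y)$, and these generate $\A(X')''$ because
$U$ is continuous. So under (F), $L(A)$ is the region used in
\cite{Kuc00,Kuc01}.

A set is \emph{polar} if it lies in a Borel set of logarithmic capacity zero.
Countable unions of polar sets are polar, and polar subsets of $\R$ have
Lebesgue measure zero \cite{Ran95}.

\begin{theorem}[First Rigidity Theorem]\label{first}
Let $A$ be a local observable such that $\sigma_r(A)$ is compactly localized
for all $r$ in some non-polar subset of $\Rx$. Then $\sigma_r(A)$ is compactly
localized for all $r\in\Rx$, and there is a compact convex set $L^\sharp(A)$
with
\begin{equation}\label{main}
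L(\sigma_r(A))\subset\Lambda_rL^\sharp(A)\qquad\mbox{for all }r\in\Rx .
\end{equation}
Equality holds for all $r$ outside a polar set.
\end{theorem}

Say that $L(\sigma_r(A))$ is \emph{upper semicontinuous} at $r$ if it contains
all limits of sequences $x_\nu\in L(\sigma_{r_\nu}(A))$ with $r_\nu\to r$.

\begin{corollary}\label{cor}
In Theorem \ref{first}, equality holds in (\ref{main}) exactly at the points
of upper semicontinuity. If $r=1$ is such a point, then
$L(\sigma_r(A))\subset\Lambda_rL(A)$ for all $r$, and in particular
$L(JAJ)\subset\Lambda_{-1}L(A)$. If every $r>0$ is such a point, then
$L(\sigma_r(A))=\Lambda_rL(A)$ for all $r>0$.
\end{corollary}

The second uniqueness theorem of \cite{Kuc01} is the last assertion under the
additional hypotheses that (E) and (F) hold and that all local observables
stay local and move continuously.

Continuity can be replaced by the compactness criterion of Haag and Swieca
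\cite{HS65}. We impose it on the maximal algebras
$\hat\A(\O)=\bigcap_{X\supset\O}\A(X)''$, where $X$ runs through wedges.
\begin{quote}
{\bf (G) Compactness.} For every double cone $\O$, the set
$\{e^{-H}A\Omega:A\in\hat\A(\O),\,\|A\|\leq1\}$ is relatively compact.
\end{quote}

\begin{theorem}[Second Rigidity Theorem]\label{second}
For a Poincar\'e covariant net satisfying (A)--(G), the following are
equivalent.

(i) For every local observable $A$, the set of $r$ for which $\sigma_r(A)$ is
compactly localized is non-polar.

(ii) $\Delta^{it}=U(\Lambda_{e^{2\pi t}})$ for all $t\in\R$.
\end{theorem}

Statement (ii) is the Bisognano-Wichmann property. It implies that $J$ is a
P$_1$CT-operator \cite{GL95}. The next theorem shows that (G) cannot be
omitted.

\begin{theorem}[First Counterexample]\label{ex1}
In 1+3 dimensions there is a Poincar\'e covariant net satisfying (A)--(F) with
the following properties.

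(i) $\sigma_r(\A(\O))\subset\A(\Lambda_r\O+{\bf B})$ for all bounded open $\O$
and all $r\in\Rx$. Here ${\bf B}$ is the closed disc of radius 4 about the
origin in the edge of $W_1$.

(ii) For every $r\neq1$ there is a local observable $A$ with
$L(\sigma_r(A))\not\subset\Lambda_rL(A)$.
\end{theorem}

Thus the exceptional set in Theorem \ref{first} can be nonempty, and the
continuity hypothesis of the second uniqueness theorem cannot simply be
deleted. Nor can ``onto'' be weakened to ``into'' in either part of the first
uniqueness theorem.

\begin{theorem}[Second Counterexample]\label{ex2}
In 1+3 dimensions there is a Poincar\'e covariant net of von Neumann algebras
with a mass gap that satisfies (A)--(D) and (F) and has the following
properties.

(i) For every double cone $\O$ and $0<\beta\leq1$, the map
$\A(\O)\ni A\mapsto e^{-\beta H}A\Omega$ is nuclear, with nuclear norm at most
$\exp(C_\O\beta^{-41})$. The net has the split property.

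(ii) $\A(W_1')'\neq\A(W_1)''$.
\end{theorem}

In this net $J$ does not map $\A(W_1)''$ onto $\A(W_1')''$. The modular group
does not preserve $\A(W_1')''$ either, since that would imply duality by
Takesaki's theorem. So neither modular object acts geometrically, even on the
wedge algebras.

\section{Proofs}\label{proofs}

Write $\la A\ra=\la\Omega,A\Omega\ra$, and let $e_\mu$ be the coordinate unit
vectors. Put
$$\C_\eps=\M(-\eps e_1)\cap\M(\eps e_1)',\qquad\mbox{where }\M(a)=U(a)\M U(-a).$$
By locality, $\A(\O_\eps)\subset\C_\eps$. By Borchers' relations,
$\sigma_{-1}(\C_\eps)=\C_\eps$, and each $\sigma_r$ maps $\C_\eps$ into some
$\C_{\eps'}$.

The first lemma says that the modular orbit of a small observable is analytic
after a Gaussian energy damping, at a cost that is small with $\eps$.

\begin{lemma}\label{analytic}
For $B\in\C_\eps$ and $\lambda>0$, the function
$r\mapsto e^{-H^2/2\lambda}\sigma_r(B)\Omega$ extends from $\Rx$ to a
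holomorphic function $\Psi_B$ on $\CC\setminus\{0\}$ with
$$\|\Psi_B(z)\|\leq\|B\|\exp\left(\tfrac12\lambda\eps^2\max(|z|,|z|^{-1})^2\right).$$
\end{lemma}
{\it Proof.} For $z=e^{2\pi t}$ with $-\frac12\leq{\rm Im}\,t\leq0$, put
$$\Psi_B(z)=\exp\left(-H^2/2\lambda-i\eps P\cdot\Lambda_ze_1\right)
\Delta^{it}B(\eps e_1)\Omega .$$
Since $B(\eps e_1)\in\M$, the vector $\Delta^{it}B(\eps e_1)\Omega$ is
continuous in this strip, holomorphic inside, and of norm at most $\|B\|$. For
real $z$ of either sign it equals
$\sigma_z(B(\eps e_1))\Omega=U(\eps\Lambda_ze_1)\sigma_z(B)\Omega$. So $\Psi_B$
has the required values on $\Rx$.

The spectrum condition gives $|P\cdot\Lambda_ze_1|\leq cH$ with
$c=\max(|z|,|z|^{-1})$. Hence the exponential is holomorphic in $z$, and its
norm is at most $\sup_{E\geq0}e^{-E^2/2\lambda+\eps cE}=e^{\lambda\eps^2c^2/2}$.
In the upper half plane put $\Psi_B(z)=\Psi_{\sigma_{-1}(B)}(-z)$. The two
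definitions agree on $\Rx$, and Morera's theorem applies.\Halmos

The next lemma takes the place of the double cone theorem in \cite{Kuc01}. It
uses Gaussian smearing in the way familiar from proofs of unique continuation.

\begin{lemma}\label{propagate}
Let $T\subset\Rx$ be compact and non-polar, $r_0\in\Rx$, and $\delta>0$. There
is an $\eps>0$ such that the following holds for all bounded $A$, all
$B\in\C_\eps$, and all $x$. If
$$f(r,\tau)=\la[A,\sigma_r(B)(x+\tau e_0)]\ra$$
vanishes for $r\in T$ and $|\tau|\leq\delta$, then $f(r_0,0)=0$.
\end{lemma}
{\it Proof.} Let $\|A\|,\|B\|\leq1$. Choose an annulus $1/c<|z|<c$ that
contains $T$ and $r_0$. The function
$g_\lambda(r)=\sqrt{\lambda/2\pi}\int e^{-\lambda\tau^2/2}f(r,\tau)\,d\tau$
has the holomorphic extension
$$g_\lambda(z)=\la A^*\Omega,U(x)\Psi_B(z)\ra-\la\Psi_{B^*}(\bar z),U(-x)A\Omega\ra .$$
It is bounded by $2e^{\lambda\eps^2c^2/2}$ in the annulus and by
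$4e^{-\lambda\delta^2/2}$ on $T$. We may assume $r_0\notin T$. Since $T$ is
non-polar, it has positive harmonic measure $\kappa$ at $r_0$ in the annulus
with $T$ removed. The two-constants theorem \cite{Ran95} gives
$$|g_\lambda(r_0)|\leq4\exp\left(\tfrac12\lambda(\eps^2c^2-\kappa\delta^2)\right).$$
If $\eps^2c^2<\kappa\delta^2$, then
$f(r_0,0)=\lim_{\lambda\to\infty}g_\lambda(r_0)=0$.\Halmos

The passage from expectation values to commutators is taken from \cite{Kuc00}.

\begin{lemma}\label{comm}
Let $Y$ be a wedge, and let $A$ commute with $\A(Q)$ for some nonempty double
cone $Q\subset Y$. If $\la[A,B]\ra=0$ for all $B\in\A(y+\O_\eps)$ and all
$y\in Y$, then $A$ commutes with all these $B$.
\end{lemma}
{\it Proof.} Shrinking $Q$, we may assume $Q\subset y+\O_\eps$ for some
$y\in Y$. For $C,D\in\A(Q)$ and $B\in\A(y+\O_\eps)$,
$$\la C\Omega,ABD\Omega\ra=\la AC^*BD\ra=\la C^*BDA\ra=\la C\Omega,BAD\Omega\ra .$$
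So $[A,B]=0$ by (D). Repeat this along a chain of overlapping translates of
$\O_\eps$ with centres in $Y$.\Halmos

\begin{lemma}\label{dichotomy}
For a local observable $A$ and a wedge $X$, the set
$T(X)=\{r\in\Rx:\sigma_r(A)\prec\Lambda_rX\}$ is either polar or all of $\Rx$.
\end{lemma}
{\it Proof.} Suppose that $T(X)$ is non-polar. Fix $r_0\in\Rx$ and a wedge $Y$
with $\overline Y\subset X'$. Choose $\delta>0$ and a wedge $Y_1$ with
$Y+[-\delta,\delta]e_0\subset Y_1$ and $\overline Y_1\subset X'$. Let $T_n$ be
the set of $r$ with $1/n\leq|r|\leq n$ such that
$$[A,\sigma_{1/r}(B)(y)]=0\qquad\mbox{for all }B\in\A(\O_{1/n}),\ y\in Y_1 .$$
This equation is equivalent to $[\sigma_r(A),B(\Lambda_ry)]=0$. So the compact
sets $T_n$ cover $T(X)$, and one of them is non-polar. Apply Lemma
\ref{propagate} to its image under $r\mapsto1/r$ and to the point $1/r_0$. We
obtain an $\eps>0$ with
$$\la[\sigma_{r_0}(A),B(y)]\ra=0\qquad\mbox{for all }B\in\A(\O_\eps),\
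y\in\Lambda_{r_0}Y .$$

For large $\rho$ we have $\sigma_{r_0}(A)\in\C_\rho$, so this operator
commutes with the algebras of $W_1+\rho e_1$ and $W_1'-\rho e_1$. Every wedge
meets one of these two sets. Indeed, a wedge through the origin has the form
$\{\ell\cdot x>0>\ell'\cdot x\}$, with non-parallel future lightlike vectors
$\ell,\ell'$. If it missed $W_1$ and $W_1'=-W_1$, then $\ell\cdot x$ and
$\ell'\cdot x$ would have the same constant sign on $W_1$. This would force
$\ell$ and $\ell'$ to be parallel.

Lemma \ref{comm} now applies. As $Y$ was arbitrary, $r_0\in T(X)$.\Halmos

The last lemma recovers $\prec$ from $L(A)$. It is a variant of the
nonempty-intersection theorem of \cite{Kuc00}, and it rests on the same
Jost-Lehmann-Dyson technique. We give a proof because we need it without (E)
and (F).

\begin{lemma}\label{intersection}
If $A$ is compactly localized and $L(A)\subset\overline X$, then $A\prec X$.
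\end{lemma}
{\it Proof.} Call a wedge $Z$ \emph{good} if, for some $\eps>0$, $A$ commutes
with $\A(y+\O_\eps)$ for all $y\in Z'$. Then $L(A)$ is the intersection of the
closures of the good wedges, and all wedges containing a certain double cone
$\O$ are good.

Let $\overline Y\subset X'$. By compactness there are good wedges
$Z_1,\dots,Z_n$ such that $K=\bigcap\overline Z_i$ is a compact, possibly
empty, subset of $Y'$. Write $\overline Z_i=S_i^+\cap S_i^-$, where
$$S_i^+=\{\ell_i\cdot x\geq a_i\},\qquad S_i^-=\{m_i\cdot x\leq b_i\},$$
and $\ell_i,m_i$ are non-parallel future lightlike vectors. Then $Z_i'$ is the
complement of $S_i^+\cup S_i^-$. Adding wedges, we may assume that neither the
$\ell_i$ nor the $m_i$ are all parallel.

For each pair $i,j$ choose a spacelike unit vector $e$ orthogonal to $\ell_i$
and $m_j$. For $x\notin S_i^+\cup S_j^-$ and $R>0$, consider the broken line
$$\gamma(\tau)=x+Re+\tau\ell_i\quad(\tau\geq0),\qquad
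\gamma(\tau)=x+Re+\tau m_j\quad(\tau\leq0).$$
There is a constant $c$, independent of $x$, such that for large $R$ we have
$\gamma(\tau)\in Z_i'$ if $\tau\geq cR$ and $\gamma(\tau)\in Z_j'$ if
$\tau\leq-cR$. For $|\tau|\leq cR$, the vector $(\gamma(\tau)-x)/R$ lies in a
fixed compact set of spacelike vectors. Hence there are finitely many wedges
containing $\O$, independent of $x$, whose opposite wedges cover this part of
$\gamma$ for large $R$. Choose one $\eps$ that works for these wedges, for all
pairs $i,j$, and for the $Z_i$.

Let $B\in\A(\O_\eps)''$ be obtained by smearing an element of
$\A(\O_{\eps/2})$ with a test function of small support. Then
$f(x)=\la[A,B(x)]\ra=\int e^{ip\cdot x}d\mu(p)$, where the measure $\mu$ is
rapidly decreasing and is supported in $p^2\geq0$. The function
$$F(x,\xi)=\int\cos(\xi\sqrt{p^2})\,e^{ip\cdot x}d\mu(p)$$
is a smooth solution of the wave equation with one more space variable $\xi$.
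It vanishes to infinite order at $(x,0)$ if $f$ vanishes near $x$.

For small $\eta>0$, the function $f$ vanishes near the timelike curve
$\gamma(\tau)+\eta\tanh(\tau)e_0$, whose corner we round off. By Asgeirsson's
lemma (see \cite{Kuc00}), a solution of the wave equation that vanishes to
infinite order along a timelike curve vanishes in the double cone spanned by
any two points of the curve. As the two points go to infinity, these double
cones come to contain $(x,\xi)$ for every $\xi$. So $F$ is supported in
$(S_i^+\cup S_j^-)\times\R$ for all $i,j$. Therefore it is supported in
$(S^+\cup S^-)\times\R$, where $S^\pm=\bigcap_iS_i^\pm$ and $S^+\cap S^-=K$.

Now let $x\in Y\cap S^+$. The function that equals $F$ on $S^+\times\R$ and
zero elsewhere is a smooth solution outside $K\times\R$. The closed backward
light cone of $(x,0)$ misses $K\times\R$, because $x$ is spacelike to $K$. It
meets $S^+\times\R$ in a compact set. Uniqueness for the Cauchy problem gives
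$f(x)=0$. Points of $Y\cap S^-$ are treated with the forward cone. So $f=0$ on
$Y$. Remove the smearing and apply Lemma \ref{comm}.\Halmos

\subsection*{Proof of Theorem \ref{first} and Corollary \ref{cor}}

Countable unions of polar sets are polar. So there are an $n$ and a non-polar
set of $r$ for which $\sigma_r(A)\prec\Lambda_rX$ for all wedges
$X\supset\O_n$. By Lemma \ref{dichotomy} this holds for all $r$. Thus every
$\sigma_r(A)$ is compactly localized, and
$$L^\sharp(A)=\bigcap\{\overline X:\ T(X)=\Rx\}$$
is a compact convex set that satisfies (\ref{main}).

Let ${\cal X}$ be a countable dense set of wedges. Let $N$ be the union of
those $T(X)$, $X\in{\cal X}$, that are polar. Suppose that $r\notin N$ and
$y\notin\Lambda_r^{-1}L(\sigma_r(A))$. Since $\Lambda_r^{-1}L(\sigma_r(A))$ is
a compact intersection of closed wedges, it lies in some $X\in{\cal X}$ with
$y\notin\overline X$. Lemma \ref{intersection} gives $r\in T(X)$. So $T(X)$ is
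not polar, and hence it equals $\Rx$. Therefore $y\notin L^\sharp(A)$, which
proves the theorem.

By (\ref{main}), all limits of sequences $x_\nu\in L(\sigma_{r_\nu}(A))$ with
$r_\nu\to r$ lie in $\Lambda_rL^\sharp(A)$. Every point of this set is such a
limit, because the complement of $N$ is dense. This proves the first assertion
of the corollary. If $r=1$ is a point of upper semicontinuity, then
$L^\sharp(A)=L(A)$, and the other assertions follow.\Halmos

\subsection*{Proof of Theorem \ref{second}}

Only (i)$\Rightarrow$(ii) needs a proof. By (E) and (F), $A\prec X$ means
$A\in\A(X)''$. By Theorem \ref{first} and Lemma \ref{intersection}, every
$A\in\A(\O_1)$ satisfies
\begin{equation}\label{uniform}
\sigma_r(A)\in\hat\A(\Lambda_r\O_n)\qquad\mbox{for all }r\in\Rx
\end{equation}
for some $n$. For fixed $n$ this condition defines a weakly closed subspace.
By Baire's theorem, one $n$ works for all $A\in\A(\O_1)''$.

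The boosts $U(\Lambda_r)$, $r>0$, preserve $\M$ and $\Omega$, so they commute
with $\Delta$. Hence
$$Z_r=\Delta^{it}U(\Lambda_r)^{-1},\qquad r=e^{2\pi t},$$
is a group. It commutes with the translations, and its adjoint action
preserves $\M$. By (\ref{uniform}), $Z_r\A(\O_1)Z_r^{-1}\subset\hat\A(\O_n)$.
By (G) and (D), a dense set of vectors has relatively compact $Z$-orbits, so
$Z$ has pure point spectrum. In particular, for any two vectors there is a
sequence $w_\nu\to0$ such that $Z_{w_\nu}$ converges to the identity on both.

Let $N(b)$, $b\in\R$, be a one-parameter group of null rotations with
$\Lambda_rN(b)\Lambda_r^{-1}=N(rb)$. We show that $Z$ commutes with $U(N(b))$.
Fix $a>n$, and choose $b_0>0$ such that $N(b)(\O_n+ae_1)$ is spacelike to
$\O_n-ae_1$ for $|b|\leq b_0$. Take self-adjoint operators
$$A\in\A(\O_1+ae_1)''\subset\M,\qquad B\in\A(\O_1-ae_1)''\subset\M' .$$
For $w>0$ put $A_w=Z_wAZ_w^{-1}$ and $B_w=Z_wBZ_w^{-1}$, and define
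$$F_w(z)=\la\sigma_{1/z}(B_w)\Omega,\,U(N(b_0))\,\sigma_{1/z}(A_w)\Omega\ra,
\qquad z\in\Rx .$$
With $z=e^{2\pi t}$, the expression
$\la\Delta^{-i\bar t}B_w\Omega,U(N(b_0))\Delta^{-it}A_w\Omega\ra$ continues
$F_w$ holomorphically to the upper half plane, with the bound $\|A\|\|B\|$.

For real $z$, $F_w(z)$ is the vacuum expectation value of a product of two
self-adjoint operators. By (\ref{uniform}), they belong to the maximal
algebras of
$$\Lambda_{1/z}(\O_n-ae_1)\qquad\mbox{and}\qquad\Lambda_{1/z}N(b_0z)(\O_n+ae_1).$$
So they commute if $0<|z|\leq1$, and then $F_w(z)$ is real. By Schwarz
reflection and Riemann's theorem on removable singularities,
$$F_w(z)=\sum_{k\geq0}c_k(w)z^k\quad(|z|<1),\qquad|c_k(w)|\leq\|A\|\|B\| .$$

For $0<z<1$ we also have
\begin{equation}\label{Fw}
F_w(z)=\la Z_{w/z}B\Omega,\,U(N(b_0z))\,Z_{w/z}A\Omega\ra .
\end{equation}
Choose $w_\nu\to0$ as above for the vectors $A\Omega$ and $B\Omega$. Then
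$F_{ww_\nu}\to F_w$ on $(0,1)$. By Vitali's theorem, $c_k(ww_\nu)\to c_k(w)$.
Consequently, $c_k$ is constant if it has a limit as $w\to0$.

Now let $A$ be obtained by smearing an element of $\A(\O_{1/2}+ae_1)$ over
small null rotations $N(b)$. Then
$\phi(z)=\la B\Omega,U(N(b_0z))A\Omega\ra$ is smooth at $z=0$. Taking $w=z$ in
(\ref{Fw}) gives
$$\phi(z)=\sum_{k\geq0}c_k(z)z^k,\qquad0<z<1 .$$
If $c_l\equiv\phi^{(l)}(0)/l!$ for all $l<k$, then Taylor's formula gives
$c_k(z)\to\phi^{(k)}(0)/k!$ as $z\to0$. By induction, all $c_k$ are constant.
So (\ref{Fw}) does not depend on $w$. By (D) the vectors $A\Omega$ and
$B\Omega$ form total sets. Hence $Z$ commutes with $U(N(b))$ for $0<b<b_0$,
and then for all $b$.

For null rotations with $\Lambda_rN(b)\Lambda_r^{-1}=N(b/r)$, the same
argument applies at $z=\infty$. The two families generate the Lorentz group,
so $Z$ commutes with $U(\varrho)$, where $\varrho$ is the rotation by $\pi$ in
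the 1-2-plane. The last step is standard (cf.\ \cite{Mor18}). We have
$\varrho\Lambda_r\varrho^{-1}=\Lambda_r^{-1}$, and (E) gives
$U(\varrho)\Delta U(\varrho)^{-1}=\Delta^{-1}$. So $Z_r=Z_r^{-1}$ for all $r$,
and $Z=1$.\Halmos

\subsection*{Proof of Theorem \ref{ex1}}

Both counterexamples are obtained by second quantization. A closed real
subspace $K$ of a one-particle space determines the von Neumann algebra
generated by the corresponding Weyl operators on the Bose Fock space. This map
is injective. It preserves inclusions and joins, and it takes the symplectic
complement $K'$ to the commutant. The vacuum is cyclic if $K$ is total
\cite{Ara63}. For the algebra of a wedge, $\sigma_r$ maps the Weyl operator of
$\psi$ to that of $\Theta_r\psi$, where $\Theta_r$ is the corresponding
product of one-particle modular objects \cite{EO73}. So it suffices to
construct nets of real subspaces. We write
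$\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$.

\medskip\noindent{\it Step 1. Two free fields.}
Let $C=\{p\neq0:p^2=0\}$ be the two-sided light cone with its invariant
measure $\mu$. On $L^2(C)$ the physical complex structure is
$i\,{\rm sgn}\,p_0$, and the symplectic form is
${\rm Im}\la\psi,{\rm sgn}(p_0)\psi'\ra$. Spans and tensor products below
refer to the ordinary $i$. Put
$$u=p_0+p_3,\quad v=p_1+ip_2,\quad\bar v=p_1-ip_2,\qquad
S_0=\CC,\quad S_1={\rm span}\{u,\,v,\,v^2/u\}.$$
For $h=0,1$, let $K_h(\O)$ be the closed span of the functions $\phi\hat f$
with $\phi\in S_h$ and $f\in C_c^\infty(\O)$.

These are the nets of the complex massless scalar field and of the Maxwell
field. Indeed, $p$ corresponds to the matrix $\pm\lambda\lambda^*$ with the
spinor $\lambda=|u|^{-1/2}(u,v)$, and $S_1$ is spanned by the amplitudes
$\pm\lambda_A\lambda_B$ of the self-dual field strength. Since
$|v|^2=u(p_0-p_3)$ on $C$, the product $\bar\phi\phi'$ is a polynomial in $p$
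for all $\phi,\phi'\in S_1$.

Let $W$ be a wedge with the origin in its edge. Denote by $\Lambda_r^W$ its
boosts and reflections, and by $q$ the component of $p$ along its edge. By the
Bisognano-Wichmann theorem \cite{BW}, $K_h(W')=K_h(W)'$, and the modular
objects of $K_h(W)$ act by
$$\Theta_r^h(\phi\hat f)=(\rho_h(r)\phi)\,\hat f_r,\qquad
f_r=f\circ(\Lambda_r^W)^{-1},\quad r\in\Rx .$$
Here $\rho_0$ is trivial, and $\rho_1(r)$ is the symmetric square of the
spinor boost with eigenvalues $r^{\pm1/2}$. The operators $\Theta_r^h$ commute
with functions of $q$.

\medskip\noindent{\it Step 2. A net that mixes them.}
Let ${\mathfrak h}$ be the $L^2$-space of the unit disc, with variable
$y=y_1+iy_2$. Let $D$ be the closure of $-i(\partial_1-i\partial_2)$, defined
on compactly supported smooth functions. For $c\in\CC$, let $V(c)$ be
multiplication by $e^{i{\rm Re}(cy)}$, on ${\mathfrak h}$ and on
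${\mathfrak h}\oplus{\mathfrak h}$. Then
\begin{equation}\label{weyl}
V(c)^*DV(c)=D+c .
\end{equation}
If $\Gamma$ is the graph of $D$ and $\Pi$ is the projection onto it, then
$\Pi_c=V(c)^*\Pi V(c)$ projects onto the graph of $D+c$.

For a complex linear form $c(p)$, let
$K^c(\O)\subset L^2(C;{\mathfrak h}\oplus{\mathfrak h})$ be the closed span of
the vectors
\begin{align*}
&{\rm(a)}\quad\big(\hat f,\,(D+c(p))\hat f\big),\\
&{\rm(b)}\quad\phi\cdot\big(-(D^*+\overline{c(p)})\hat g,\,\hat g\big),\qquad\phi\in S_1,\\
&{\rm(c)}\quad u\hat k,\quad v\hat k .
\end{align*}
Here $f,g,k$ are test functions supported in $\O$, with values in
${\rm Dom}\,D$, ${\rm Dom}\,D^*$ and ${\mathfrak h}\oplus{\mathfrak h}$,
respectively. The domains carry their graph norms.

Vectors of types (a) and (b) are pointwise orthogonal. All other pointwise
scalar products are sesquilinear forms in the Fourier transforms with
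coefficients polynomial in $p$. So the net is local. It is translation
covariant, and it is additive by partitions of unity. The translates of the
vectors (c) are total, so the usual analyticity argument gives the
Reeh-Schlieder property.

We need two further properties. First, for $c=0$ the vectors (c) are
redundant, and
$$K^0(\O)=K_0(\O)\otimes\Gamma\ \oplus\ K_1(\O)\otimes\Gamma^\perp .$$
Second, $K^c$ does not change if $\alpha u+\beta v$ is added to $c$, because
(a) and (b) then change by vectors of type (c). For (a), and for (b) with
$\phi=u$ or $v$, this is clear. For $\phi=v^2/u$ it follows from
$$(v^2/u)(\bar\alpha u+\bar\beta\bar v)=v\,(\bar\alpha v+\bar\beta(p_0-p_3)).$$
From now on we put $K=K^{\bar v}$.

\medskip\noindent{\it Step 3. Its wedge subspaces.}
Let $\ell_1,\ell_2$ be the future lightlike directions of $W$, normalized by
$\ell_1\cdot\ell_2=1$. Call $W$ \emph{generic} if neither of them is parallel
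to $(1,0,0,-1)$.

A complex vector with $u=v=0$ is null. If also $q=0$, it is a multiple of
$\ell_1$ or $\ell_2$, so it vanishes if $W$ is generic. In that case $u$, $v$
and the two components of $q$ form a basis of the complex linear forms. Hence
$$\bar v=\eta(q)+\alpha u+\beta v$$
with a linear form $\eta\neq0$, and $K=K^{\eta(q)}$.

We claim that $|\eta(q)|\leq2|q|$ for real $q$. Let $p=q+a\ell_1+b\ell_2$ be
the complex vector with $u=v=0$ and edge component $q$. From $p^2=0$ we get
$2ab=|q|^2$. Also $p_1=\eta(q)/2$, $p_2=i\eta(q)/2$ and $p_0=-p_3$. So
$$\tfrac12|\eta(q)|^2=-p\cdot\bar p=|q|^2-2{\rm Re}(a\bar b)\leq2|q|^2 .$$

Let $V_W$ be multiplication by $V(\eta(q))^*$. For each $y$ it acts as a
translation along the edge of $W$, by a vector in the disc ${\bf B}_W$ of
radius 2. By (\ref{weyl}) it preserves the three classes of test functions,
and it carries the generators of $K^0$ to those of $K^{\eta(q)}$. Therefore
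$$V_WK^0(\O)\subset K(\O+{\bf B}_W),\qquad V_W^{-1}K(\O)\subset K^0(\O+{\bf B}_W).$$
In particular $K(W)=V_WK^0(W)$ and $K(W')=V_WK^0(W')$. So $K(W')=K(W)'$, the
modular objects of $K(W)$ are
\begin{equation}\label{theta}
\Theta_r=\Theta_r^0\,\Pi_{\eta(q)}+\Theta_r^1\,(1-\Pi_{\eta(q)}),
\end{equation}
and
\begin{equation}\label{spread}
\Theta_rK(\O)\subset K(\Lambda_r^W\O+2{\bf B}_W).
\end{equation}

\medskip\noindent{\it Step 4. The action is not geometric.}
Let $W$ be generic and $r\neq1$. Suppose that
$\Theta_rK(\O)\subset K(Q)'$ for all double cones $\O,Q$ from a base of the
topology for which $\Lambda_r^W\O$ is spacelike to $Q$. As $\Pi_{\eta(q)}$ is
not constant, there are $\xi,\xi'\in{\mathfrak h}\oplus{\mathfrak h}$ such
that $\pi(q)=\la\xi',\Pi_{\eta(q)}\xi\ra$ is not constant. By (\ref{theta}),
$$\la u\hat g\xi',\,{\rm sgn}(p_0)\,\Theta_r(u\hat f\xi)\ra
=\int{\rm sgn}(p_0)\,m(p)\,\overline{\hat g}\,\hat f_r\,d\mu ,$$
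where
$$m=E\,\pi(q)+\la\xi',\xi\ra\,u\,\rho_1(r)u,\qquad
E=u\,\big(u\circ(\Lambda^W_r)^{-1}-\rho_1(r)u\big).$$

Both $E$ and $u\,\rho_1(r)u$ are polynomials. Moreover, $E$ is not zero on
$C$. Indeed, as $W$ is generic and $r\neq1$, the spinor boost maps $\lambda_1$
to $a\lambda_1+b\lambda_2$ with $b\neq0$. So $\rho_1(r)u$ contains the term
$b^2v^2/u$. This is a second harmonic in $\arg v$, and a linear form in $p$
has no such harmonic.

By our supposition, the Fourier transform of ${\rm sgn}(p_0)\,m\,d\mu$
vanishes at spacelike points. It solves the wave equation, and its Cauchy data
are supported at the origin. So their Fourier transforms are polynomials. This
means that $m$, and hence $E\pi$, agrees with a polynomial on $C$.

Insert $p=\tau\ell_1+(|q|^2/2\tau)\ell_2+q$, with a fixed $\tau$ for which $E$
does not vanish identically in $q$. Then $\pi$ is seen to be rational. It is
also entire, because $V(\eta(q))$ is the exponential of a bounded operator
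linear in $q$. So $\pi$ is a polynomial. Being bounded for real $q$, it is
constant, which is a contradiction.

\medskip\noindent{\it Step 5. Lorentz covariance.}
Let $G$ be the proper orthochronous Lorentz group. On
$L^2(G;L^2(C;{\mathfrak h}\oplus{\mathfrak h}))$, put
\begin{gather*}
\tilde K(\O)=\{\psi:\ \psi(g)\in K(g^{-1}\O)\mbox{ for almost all }g\},\\
(U(\Lambda,a)\psi)(g)=e^{ip\cdot g^{-1}a}\,\psi(\Lambda^{-1}g).
\end{gather*}
This net is Poincar\'e covariant. The energy is positive, and there is no
translation invariant vector. The fields $g\mapsto K(g^{-1}\O)$ are
measurable, since the test functions $f\circ g$ depend continuously on $g$. So
joins, symplectic complements and modular objects are computed fibrewise.

The wedge $g^{-1}W_1$ is generic for almost all $g$. Hence the second
quantized net satisfies (A)--(F), and (\ref{spread}) gives (i).

Suppose that (ii) fails for some $r\neq1$. By Lemma \ref{intersection} and
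(F), $\sigma_r(\A(\O))$ then commutes with $\A(Q)$ whenever the double cones
$\Lambda_r\O$ and $Q$ are spacelike separated. Use a countable base of double
cones. For almost all $g$ we obtain the supposition of Step 4 with
$W=g^{-1}W_1$, and this is impossible.\Halmos

\subsection*{Proof of Theorem \ref{ex2}}

We use a free field with a continuous index $n$. Its two-point function is of
infinite order in the momentum, as for Jaffe's strictly localizable fields
\cite{Jaf67}. It is chosen so that a local vector whose dependence on $n$ is
rough, or extends to large $n$, must have high energy.

\medskip\noindent{\it Step 1. The net.}
Let $\Sigma=\{p:p^2=1,\,p_0>0\}$, with its invariant measure and its Laplacian
$\Delta_\Sigma$. Let $\omega$ be multiplication by $p_0$ on $L^2(\Sigma)$. The
closures $K_f(\O)$ of $\{\hat h|_\Sigma:h\in C_c^\infty(\O,\R)\}$ form the
local net of the free scalar field of mass 1.

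Let $\G(\O)$ be the space of real functions $f(x,n)$ of Gevrey class 2 with
compact support in $\O\times\Sigma$. Put
$$D=1-\Delta_\Sigma,\qquad{\sf L}=(n\cdot\partial_x)^4D,\qquad
{\sf M}=1-(n\cdot\partial_x)^2,$$
where $D$ acts on $n$. These operators commute with the Poincar\'e action
$(x,n)\mapsto(\Lambda x+a,\Lambda n)$. Taking Fourier transforms in $x$,
define
$$Tf=(\psi_j)_{j\geq0},\qquad
\psi_j(p,n)=(j!)^{-13}\,\widehat{{\sf L}^jf}(p,n),\qquad p,n\in\Sigma .$$
The operator ${\sf L}$ has order 6 and analytic coefficients. So the standard
Gevrey estimates bound any fixed $C^k$-norm of ${\sf L}^jf$ by
$C^{j+1}((6j)!)^2\leq C_1^{j+1}(j!)^{12}$. Hence
$Tf\in\ell^2\otimes L^2(\Sigma\times\Sigma)$.

Let $\H_1$ be the closed complex span of all $Tf$. It carries a continuous
representation of the Poincar\'e group of mass 1, with Hamiltonian $\omega$.
Define
$$K(\O)=\overline{T{\sf M}\G(\O)}\ \subset\ K^\flat(\O)=\overline{T\G(\O)} .$$
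Both nets are Poincar\'e covariant. They are additive, by Gevrey partitions of
unity. They are local, since $\psi_j(\cdot,n)\in K_f(\O)$ for $f\in\G(\O)$.
Our example is the second quantization of $K$.

We check that $K(\O)$ is total in $\H_1$. For a compactly supported Gevrey
function $\eta$ on $\Sigma$, put
$$T_p\eta=\big((j!)^{-13}((p\cdot n)^4D)^j\eta\big)_j,\qquad
a_p(n)=1+(p\cdot n)^2 .$$
Then $T{\sf M}(h\otimes\eta)(p)=\hat h(p)\,T_p(a_p\eta)$. Let $\Psi\in\H_1$ be
orthogonal to $K(\O)$. By analyticity in the translations, it is orthogonal to
all translates of these vectors. So $\Psi(p)\perp T_p(a_p\eta)$ for almost all
$p$. The space of the functions $\eta$ is separable, $T_p$ is continuous on
it, and multiplication by $a_p$ is a homeomorphism of it. Hence, for almost
all $p$, we have $\Psi(p)\perp T_p\eta$ for all $\eta$. So $\Psi$ is
orthogonal to every $Tf$, and $\Psi=0$. This establishes (A)--(D), (F) and the
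mass gap.

\medskip\noindent{\it Step 2. Wedge duality fails.}
The factor ${\sf M}$ acts as in Yngvason's examples \cite{Yng94,GY00}. Since
$K(W_1)\subset K^\flat(W_1)\subset K(W_1')'$, duality would imply
$K(W_1)=K^\flat(W_1)$. Consider the component $j=0$. For every $f\in\G(W_1)$,
the function $\hat f$ would be a limit in $L^2(\Sigma\times\Sigma)$ of
functions $a_p(n)\hat g(p,n)$ with $g\in\G(W_1)$.

Write $p=(\sqrt{1+|q|^2}\cosh\theta,\sqrt{1+|q|^2}\sinh\theta,q)$. All these
functions belong, in the variable $\theta$, to the Hardy space of the strip
$-\pi<{\rm Im}\,\theta<0$. As the test functions are real, the value at
$(\theta-i\pi,q)$ is the complex conjugate of the value at $(\theta,-q)$. So a
subsequence converges in the Hardy space for almost all $(q,n)$. It follows
that $\hat f$ vanishes at the zeros of $a_p(n)$ in the strip, for almost all
$(q,n)$.

At $q=0$, $n=e_0$ there is a simple zero in the strip, with
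$p=(-i,-i\sqrt2,0,0)$. It depends continuously on $(q,n)$. Thus
$\int e^{x_0-\sqrt2x_1}f(x,e_0)\,dx=0$ for all $f\in\G(W_1)$, which is absurd.
This proves (ii).

\medskip\noindent{\it Step 3. Two facts about the scalar field.}
Fix $\O=\O_\rho$. Constants may depend on $\rho$. Let
$\varphi=\hat h|_\Sigma$ with $h\in C_c^\infty(\O,\R)$. Let
$\varphi=\varphi_++\varphi_-$ be its decomposition into even and odd parts
under the conjugation $\varphi(\vec p)\mapsto\overline{\varphi(-\vec p)}$.
Then $\varphi_+$ and $\omega^{-1}\varphi_-$ are the spatial Fourier transforms
of Cauchy data supported in the ball of radius $\rho$. The Sobolev norms of
these data, of orders $-\frac12$ and $\frac12$, are bounded by $C\|\varphi\|$.
It follows that
\begin{equation}\label{PW}
|\hat h(p)|\leq Ce^{C|p|}\|\varphi\|\qquad\mbox{for all complex $p$ with }p^2=1 .
\end{equation}

Let $\chi$ be multiplication, in position space, by a smooth compactly
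supported function equal to 1 on the ball. Then
$$\omega^{-b-2}\varphi=(\omega^{-b-2}\chi\omega^b)\,\omega^{-b}\varphi_+
+(\omega^{-b-1}\chi\omega^{b-1})\,\omega^{-b}\varphi_- .$$
The operators in parentheses are Hilbert-Schmidt, because $\hat\chi$ decreases
rapidly and $\omega^{-2}\in L^2(\R^3)$. So for each $b$ there is a real-linear
Hilbert-Schmidt operator $X_b$ with
\begin{equation}\label{HS}
\omega^{-b-2}\varphi=X_b\,\omega^{-b}\varphi\qquad\mbox{for all }\varphi\in K_f(\O).
\end{equation}

\medskip\noindent{\it Step 4. High components have high energy.}
Let $\psi=Tf$ with $f\in\G(\O)$. We claim that
\begin{equation}\label{gain}
\|\omega^{-b}\psi_j\|\leq C_b\,j^{-b}\|\psi_j\|\qquad(j\geq1,\ b>0).
\end{equation}
Each application of $(p\cdot n)^4D$ gains four factors $p\cdot n$ and loses at
most two. So for fixed $n$, the function $\varphi=\psi_j(\cdot,n)$ is
$(p\cdot n)^{2j}$ times an entire function of $p$.

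Given $p\in\Sigma$, choose orthonormal spacelike vectors $e,e'$ orthogonal to
$p$ such that $n=p\cosh\vartheta+e\sinh\vartheta$ with $\vartheta\geq0$. The
curve
$$p(\zeta)=p+\zeta e'+\tfrac12\zeta^2(p-e),\qquad\zeta\in\CC,$$
satisfies $p(\zeta)^2=1$ and
$p(\zeta)\cdot n=\cosh\vartheta+\frac12\zeta^2\exp\vartheta$. For $|\zeta|=3$
we have $|p(\zeta)\cdot n|\geq3\,p\cdot n$ and $|p(\zeta)|\leq Cp_0$. Apply
the maximum principle to the entire factor and use (\ref{PW}). This gives
$$|\varphi(p)|\leq9^{-j}\max_{|\zeta|=3}|\varphi(p(\zeta))|
\leq C\,9^{-j}e^{Cp_0}\|\varphi\| ,$$
with $C$ independent of $n$ and $j$. So for a small $c>0$, the restriction of
$\varphi$ to $p_0\leq cj$ has norm at most $C2^{-j}\|\varphi\|$. On the rest
of $\Sigma$ we have $\omega^{-b}\leq(cj)^{-b}$. Integration over $n$ proves
(\ref{gain}).

\medskip\noindent{\it Step 5. Nuclearity.}
By construction,
$$\psi_j=(j+1)^{13}D^{-1}(p\cdot n)^{-4}\psi_{j+1} .$$
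The operator $R=D^{-1}n_0^{-4}$ on $L^2(\Sigma)$ is Hilbert-Schmidt. Indeed,
the kernel of $D^{-1}$ at geodesic distance $d$ is
$e^{-\sqrt2d}/(4\pi\sinh d)$, and both this function and $n_0^{-4}$ are square
integrable on $\Sigma$. Moreover $p\cdot n\geq n_0/2p_0$, so the function
$\kappa=(n_0/(p_0\,p\cdot n))^4$ is bounded by 16. With (\ref{HS}) we obtain
$$\omega^{-b-6}\psi_j=(j+1)^{13}\,\Xi_b\,\omega^{-b}\psi_{j+1},\qquad
\Xi_b=(X_{b+4}\otimes R)\,\kappa ,$$
where $\Xi_b$ is Hilbert-Schmidt and independent of $j$. Applying this twice
gives
$$\omega^{-40}\psi_j=((j+1)(j+2))^{13}\ \Xi_{34}\,\Xi_{28}\ \omega^{-28}\psi_{j+2} .$$

The product $\Xi_{34}\Xi_{28}$ is of trace class. By (\ref{gain}), the
real-linear map $\psi\mapsto\omega^{-40}\psi_j$ on $K^\flat(\O)$ therefore has
trace norm at most $C(j+2)^{-2}$. Summing over $j$, we find that
$\omega^{-40}$ is of trace class on $K^\flat(\O)$. Hence the restriction of
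$e^{-\beta\omega}$ to $K(\O)$ has trace norm at most $C\beta^{-40}$.

We now use the following theorem \cite{BuW86}, \cite[Thm.~2.1]{BJ87}. Let
$\Gamma$ be an antiunitary involution that commutes with $\omega$ and
preserves the closed real subspace $K$. Let $E_\pm$ project onto the closed
complex spans of $(1\pm\Gamma)K$. Suppose that $T_\pm=E_\pm e^{-\beta\omega}$
are of trace class and have norm less than 1. Then
$A\mapsto e^{-\beta H}A\Omega$ is nuclear on the algebra of $K$, with nuclear
norm at most $\prod_\pm\det(1-|T_\pm|)^{-2}$.

Take for $\Gamma$ the time reflection
$\psi_j(\vec p,\vec n)\mapsto\overline{\psi_j(-\vec p,-\vec n)}$. It preserves
$K(\O)$, because $(x_0,\vec x;n_0,\vec n)\mapsto(-x_0,\vec x;n_0,-\vec n)$
commutes with ${\sf L}$ and ${\sf M}$. The range of $E_\pm$ is the
complexification of the subspace $(1\pm\Gamma)K(\O)$ of $K(\O)$. So
$\|T_\pm\|_1\leq C\beta^{-40}$ and $\|T_\pm\|\leq e^{-\beta}$. The nuclear
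norm is thus at most $\exp(4C\beta^{-40}/(1-e^{-\beta}))$, which is the bound
in (i).

By \cite{BDF87}, a bound of the form $\exp((\beta_0/\beta)^k)$ for small
$\beta$, valid for each double cone, implies the split property. That is,
there is a type I factor between $\A(\O)$ and $\A(Q)$ whenever $\O,Q$ are
double cones with $\overline\O\subset Q$.\Halmos

\section{Conclusion}

If the modular group keeps an observable compactly localized, it acts on it as
a boost, except that the localization region may shrink at a polar set of
times. In the Poincar\'e covariant theories of Theorem \ref{second} no such
exception occurs, and local action is equivalent to the Unruh effect. The two
examples show that neither local action nor good phase space behaviour is
sufficient by itself.

Other uniqueness results start from a geometric action on the net or on the
family of wedge algebras \cite{Kuc01,Tre97,BDFS00,Sor24}. Theorem \ref{first}
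assumes no such action. The Bisognano-Wichmann property has also been derived
from conformal covariance \cite{BGL93}, from asymptotic completeness with
restrictions on the particle content \cite{Mun01,DM20}, and for scalar
one-particle representations \cite{Mor18}. Our examples lie outside these
classes. In particular, the mass shell in Theorem \ref{ex2} is infinitely
degenerate. That infinitely many particle species can be compatible with the
split property was known from the helicity towers of \cite{LMPR19}.

The counterexamples of \cite{Yng94,GY00} are not Lorentz covariant. Those of
\cite{LMR16,Mor18} use an infinite-dimensional unitary representation of the
Lorentz group on an index space, as ours do. But their modular groups act
geometrically, and they lack the split property.

Some questions remain open. The net of Theorem \ref{ex1} is massless, and we
have no massive example with the same properties. In Theorem \ref{ex2} we have
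not controlled the dependence of $C_\O$ on the volume of $\O$. Finally, that
net violates (E), so we do not know whether Poincar\'e covariance, wedge
duality and the split property together imply the Unruh effect. By Theorem
\ref{second}, in a counterexample satisfying (F) and (G) some local observable
would fail to be compactly localized at almost every modular time.

\begin{thebibliography}{99}

\bibitem{Ara63} Araki, H.: A lattice of von Neumann algebras associated with
the quantum theory of a free Bose field. J. Math. Phys. {\bf 4}, 1343--1362
(1963)

\bibitem{BW} Bisognano, J. J., Wichmann, E. H.: On the duality condition for a
Hermitian scalar field. J. Math. Phys. {\bf 16}, 985--1007 (1975); On the
duality condition for quantum fields. J. Math. Phys. {\bf 17}, 303--321 (1976)

\bibitem{Bor92} Borchers, H.-J.: The CPT-theorem in two-dimensional theories
of local observables. Commun. Math. Phys. {\bf 143}, 315--332 (1992)

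\bibitem{BGL93} Brunetti, R., Guido, D., Longo, R.: Modular structure and
duality in conformal quantum field theory. Commun. Math. Phys. {\bf 156},
201--219 (1993)

\bibitem{BDF87} Buchholz, D., D'Antoni, C., Fredenhagen, K.: The universal
structure of local algebras. Commun. Math. Phys. {\bf 111}, 123--135 (1987)

\bibitem{BDFS00} Buchholz, D., Dreyer, O., Florig, M., Summers, S. J.:
Geometric modular action and spacetime symmetry groups. Rev. Math. Phys.
{\bf 12}, 475--560 (2000)

\bibitem{BJ87} Buchholz, D., Jacobi, P.: On the nuclearity condition for
massless fields. Lett. Math. Phys. {\bf 13}, 313--323 (1987)

\bibitem{BuW86} Buchholz, D., Wichmann, E. H.: Causal independence and the
energy-level density of states in local quantum field theory. Commun. Math.
Phys. {\bf 106}, 321--344 (1986)

\bibitem{DM20} Dybalski, W., Morinelli, V.: The Bisognano-Wichmann property
for asymptotically complete massless QFT. Commun. Math. Phys. {\bf 380},
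1267--1294 (2020)

\bibitem{EO73} Eckmann, J.-P., Osterwalder, K.: An application of Tomita's
theory of modular Hilbert algebras: duality for free Bose fields. J. Funct.
Anal. {\bf 13}, 1--12 (1973)

\bibitem{GY00} Gaier, J., Yngvason, J.: Geometric modular action, wedge
duality and Lorentz covariance are equivalent for generalized free fields.
J. Math. Phys. {\bf 41} (2000), {\tt math-ph/9910032}

\bibitem{GL95} Guido, D., Longo, R.: An algebraic spin and statistics theorem.
Commun. Math. Phys. {\bf 172}, 517--534 (1995)

\bibitem{HS65} Haag, R., Swieca, J. A.: When does a quantum field theory
describe particles? Commun. Math. Phys. {\bf 1}, 308--320 (1965)

\bibitem{Jaf67} Jaffe, A. M.: High-energy behavior in quantum field theory. I.
Strictly localizable fields. Phys. Rev. {\bf 158}, 1454--1461 (1967)

\bibitem{Kuc00} Kuckert, B.: Localization regions of local observables.
Commun. Math. Phys. {\bf 215}, 197--216 (2000)

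\bibitem{Kuc01} Kuckert, B.: Two uniqueness results on the Unruh effect and on
PCT-symmetry. Commun. Math. Phys. {\bf 221}, 77--100 (2001)

\bibitem{LMPR19} Longo, R., Morinelli, V., Preta, F., Rehren, K.-H.: Split
property for free massless finite helicity fields. Ann. Henri Poincar\'e
{\bf 20} (2019), {\tt arXiv:1806.04967}

\bibitem{LMR16} Longo, R., Morinelli, V., Rehren, K.-H.: Where infinite spin
particles are localizable. Commun. Math. Phys. {\bf 345} (2016),
{\tt arXiv:1505.01759}

\bibitem{Mor18} Morinelli, V.: The Bisognano-Wichmann property on nets of
standard subspaces, some sufficient conditions. Ann. Henri Poincar\'e {\bf 19}
(2018), {\tt arXiv:1703.06831}

\bibitem{Mun01} Mund, J.: The Bisognano-Wichmann theorem for massive theories.
Ann. Henri Poincar\'e {\bf 2}, 907--926 (2001)

\bibitem{Ran95} Ransford, T.: {\it Potential Theory in the Complex Plane}.
Cambridge: Cambridge University Press, 1995

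\bibitem{Sor24} Sorce, J.: Analyticity and the Unruh effect: a study of local
modular flow. J. High Energy Phys. (2024), {\tt arXiv:2403.18937}

\bibitem{Tre97} Trebels, S.: PhD thesis, G\"ottingen, 1997

\bibitem{Unr76} Unruh, W. G.: Notes on black-hole evaporation. Phys. Rev. D
{\bf 14}, 870--892 (1976)

\bibitem{Yng94} Yngvason, J.: A note on essential duality. Lett. Math. Phys.
{\bf 31}, 127--141 (1994)

\end{thebibliography}
\end{document}
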